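\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\chihat}{\widehat{\chi}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\boldp}{\mathbf{p}}
\newcommand{\boldq}{\mathbf{q}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Asymptotics of skew tableaux via Stanley's character polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Dousse and F\'eray conjectured that, for balanced diagrams $\mu\subseteq\lam$
with $k$ and $n$ boxes, the number of standard tableaux of shape $\lam/\mu$ is
$f^\lam f^\mu/k!$ up to a factor $\exp O(k^{3/2}n^{-1/2})$. We prove this
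conjecture. We also determine the number up to a factor $1+o(1)$, with an
expansion to all orders, whenever $k$ is at most a small constant times $n$. The
range previously known for general balanced shapes was $k=o(n^{1/3})$. The main
tool is the positivity of Stanley's character polynomials, which we use to locate
the zeros of a shift Schur function along the dilations of a diagram.
\end{abstract}

\section{Introduction}\label{sec:intro}

We identify a \emph{partition} $\lam\vdash n$ with its Young diagram. Its number
of parts is $\ell(\lam)$, the product of its hook lengths is $H_\lam$, and its
\emph{width} is $w(\lam)=\max(\lam_1,\ell(\lam))$. The width is at least
$\sqrt n$, and $\lam$ is \emph{$L$-balanced} if $w(\lam)\le L\sqrt n$. The box
$u$ in row $i$ and column $j$ has \emph{content} $c(u)=j-i$. For a positive
integer $a$, the \emph{dilation} $a\lam$ is obtained by replacing each box by an
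$a\times a$ block. We write $f^{\lam/\mu}$ for the number of standard tableaux of
shape $\lam/\mu$, which is $0$ unless $\mu\subseteq\lam$, and $f^\lam=n!/H_\lam$.

Let $\chi_\lam$ be the irreducible character of $\mfS_n$ indexed by $\lam$, and
put $(x)_r=x(x-1)\cdots(x-r+1)$. For $\pi\in\mfS_r$, the \emph{normalized
character} is
\[
\chihat_\lam(\pi)=(n)_r\,\frac{\chi_\lam(\pi)}{f^\lam}\quad\text{if } r\le n,
\qquad \chihat_\lam(\pi)=0\quad\text{if } r>n.
\]
We also write $\chihat_\lam(\rho)$, where $\rho\vdash r$ is the cycle type of
$\pi$. If $\mu\vdash k$ and $k\le n$, then $f^{\lam/\mu}$ is the multiplicity of
$\chi_\mu$ in the restriction of $\chi_\lam$ to $\mfS_k$. Hence
\begin{equation}\label{eq:defA}
A_{\lam/\mu}:=\frac{k!\,f^{\lam/\mu}}{f^\lam f^\mu}
=\sum_{\pi\in\mfS_k}\frac{\chi_\lam(\pi)}{f^\lam}\,\frac{\chi_\mu(\pi)}{f^\mu}.
\end{equation}
The following conjecture on the size of this sum is from \cite{DF}.

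\begin{conjecture}[Dousse, F\'eray]\label{conj:DF}
For every $L$ there is a constant $C_L$ such that, for all $L$-balanced
$\lam\vdash n$ and $\mu\vdash k$ with $\mu\subseteq\lam$,
\[
\exp\bigl(-C_Lk^{3/2}n^{-1/2}\bigr)\le A_{\lam/\mu}\le
\exp\bigl(C_Lk^{3/2}n^{-1/2}\bigr).
\]
\end{conjecture}

For fixed $\mu$, the behaviour of $f^{\lam/\mu}$ is well understood
\cite{OO,Bi1,St1,CGS}. Dousse and F\'eray insert character bounds into
\eqref{eq:defA}. They obtain an asymptotic expansion for $k=o(n^{1/3})$, the
conjectured upper bound for $k$ up to a constant times $\sqrt n$, and a weaker
upper bound beyond that. When $k$ is proportional to $n$, Morales, Pak and Panova
\cite{MPP} find $\log f^{\lam/\mu}$ up to $O(n)$. For shapes with a suitable
limit, variational principles reduce the error to $o(n)$ \cite{MPT,Sun,Gor}.
Shapes of nearly maximal dimension are studied in \cite{PPY}, and bounds on skew
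dimensions aimed at character estimates are given in \cite{Tey}. The analogue of
\eqref{eq:defA} with three characters was recently evaluated by Slonim \cite{Sl},
again for shapes of nearly maximal dimension. Once $k$ exceeds $n^{1/3}$, we know
of no formula with relative error $o(1)$ that applies to general balanced shapes.

\subsection{Main results}\label{sec:main}

Throughout, $\lam\vdash n$ and $\mu\vdash k$ are nonempty, and
\[
N=w(\lam),\qquad M=w(\mu),\qquad \eps=\frac{MN}{n},\qquad C=2\cdot10^{17}.
\]
Since $k\le M^2$ and $n\le N^2$, we always have $k/n\le\eps^2$. If both shapes
are $L$-balanced, then $\eps\le L^2\sqrt{k/n}$. Implied constants are absolute
unless a subscript indicates otherwise.

\begin{theorem}\label{thm:DF}
Conjecture \ref{conj:DF} is true.
\end{theorem}

We deduce this from a product formula that holds for all shapes.

\begin{theorem}\label{thm:product}
Suppose that $k\le n$. There are complex numbers $\xi_1,\dots,\xi_{2k}$, each of
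modulus at most $C\eps$, such that for every positive integer $a$,
\[
f^{a\lam/\mu}=\frac{(a^2n-k)!\,(a^2n)^k}{H_{a\lam}H_\mu}
\prod_{i=1}^{2k}\Bigl(1-\frac{\xi_i}{a}\Bigr).
\]
\end{theorem}

The power sums of the $\xi_i$ can be computed from the free cumulants $R_i$ of
the two diagrams, whose definition is recalled below.

\begin{theorem}\label{thm:series}
Suppose that $C\eps\le1/2$. Then $\mu\subseteq\lam$, and
\[
f^{\lam/\mu}=\frac{(n-k)!\,n^k}{H_\lam H_\mu}\exp\Bigl(\sum_{j\ge1}b_j\Bigr),
\qquad |b_j|\le\frac{2k}{j}(C\eps)^j,
\]
where $b_j$ is given by a polynomial, depending only on $j$, in $1/n$ and the free
cumulants of $\lam$ and $\mu$. In particular,
\begin{multline}\label{eq:twoterms}
\log A_{\lam/\mu}=\frac{R_3(\lam)R_3(\mu)}{2n^2}
+\frac{R_4(\lam)\bigl(R_4(\mu)+k\bigr)}{3n^3}\\
-\frac{R_3(\lam)^2\bigl(2R_4(\mu)+k^2+k\bigr)}{4n^4}+O(k\eps^3).
\end{multline}
\end{theorem}

For balanced shapes, the error in \eqref{eq:twoterms} tends to $0$ when
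$k=o(n^{3/5})$. If $k\le n^{1-\delta}$, the terms with $j\le2/\delta$ give
$f^{\lam/\mu}$ up to a factor $1+o(1)$. When $k$ is proportional to $n$ all the
terms matter, and we regroup them by genus.

\begin{theorem}\label{thm:genus}
Suppose that $C\eps\le1/2$. The series $F_g(\lam,\mu)=\sum_jb_{j,g}(\lam,\mu)$,
with $b_{j,g}$ given by \eqref{eq:bjg}, converge absolutely and satisfy
$F_g(a\lam,a\mu)=a^{2-2g}F_g(\lam,\mu)$. For every $G\ge1$,
\[
f^{\lam/\mu}=\frac{(n-k)!\,n^k}{H_\lam H_\mu}
\exp\Bigl(F_0+F_1+\cdots+F_{G-1}+O_G\bigl(\eps k^{1-G}\bigr)\Bigr).
\]
\end{theorem}

The case $G=2$ has relative error $O(\eps/k)$. It covers all $L$-balanced shapes
with $k\le n/(4C^2L^4)$, with no assumption of smoothness or of a limit shape.
Since dilation of both shapes preserves $\eps$, we also get a complete expansion
for $f^{a\lam/a\mu}$ as $a\to\infty$. The constant $C$ is far from optimal, and
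for large inner shapes we prove nothing beyond Theorems \ref{thm:DF} and
\ref{thm:product}.

Our starting point is the approach of Rattan \cite{Ra}. There, characters are
treated as polynomials in the side lengths of a union of rectangles, the
rectangular case is solved with shift Schur functions, and the homogeneous parts
in the general case are read from Kerov's polynomials. The aim in \cite{Ra} is to
show that a change of sign in the variables makes the coefficients positive. We
use this positivity, since proved in full by F\'eray \cite{Fe}, to compare any
diagram with a square. Such comparisons were used to bound single characters in
\cite{RS,FS}. We apply them to a logarithm, where they control only the first $M$
Taylor coefficients, and we show that these suffice to invert an $M\times M$
matrix. Passing from a zero-free disc to an asymptotic formula is a familiar step
\cite{Ba}. Theorem \ref{thm:genus} is analogous to the expansion of the
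Harish-Chandra--Itzykson--Zuber integral obtained by Novak \cite{No}.

\subsection{The polynomials of Stanley and Kerov}\label{sec:polys}

Let $\boldp\times\boldq$ be the partition with $p_i$ parts equal to $q_i$, for
$1\le i\le m$, where $q_1\ge\cdots\ge q_m$. For $\sigma\in\mfS_r$, let
$\mathcal C(\sigma)$ be its set of cycles, $\kappa(\sigma)$ their number, and
$|\sigma|=r-\kappa(\sigma)$. For $\sigma,\tau\in\mfS_r$, define
\[
W_{\boldp\times\boldq}(\sigma,\tau)=\sum_{\varphi:\,\mathcal C(\sigma)\to\{1,\dots,m\}}
\ \prod_{x\in\mathcal C(\sigma)}p_{\varphi(x)}\prod_{y\in\mathcal C(\tau)}q_{\psi(y)},
\]
where $\psi(y)$ is the largest value of $\varphi$ on a cycle that meets $y$. The
next result was proved by Stanley \cite{St2} for $m=1$, conjectured by him in
general \cite{St3}, and proved in \cite{Fe}.

\begin{theorem}[F\'eray]\label{thm:feray}
For $\lam=\boldp\times\boldq$ and $\pi\in\mfS_r$,
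\[
\chihat_\lam(\pi)=\sum_{\sigma\tau=\pi}\sgn(\tau)\,W_\lam(\sigma,\tau).
\]
\end{theorem}

Replacing $\boldq$ by $-\boldq$ and multiplying by $(-1)^r$ removes every sign,
which is the positivity mentioned above. As in \cite{FS}, the number
$W_\lam(\sigma,\tau)$ counts \emph{placements}. A placement assigns a row to each
cycle of $\sigma$ and a column to each cycle of $\tau$ so that, for every point
$i$, the row and column of the two cycles through $i$ meet in a box of $\lam$. In
particular,
\begin{equation}\label{eq:dilate}
W_{a\lam}(\sigma,\tau)=a^{\kappa(\sigma)+\kappa(\tau)}W_\lam(\sigma,\tau).
\end{equation}

Let $x_i$ be the contents of the boxes that can be added to $\lam$, and $y_i$
those of the boxes that can be removed. The \emph{free cumulants} are defined by
requiring $z^{-1}+\sum_{i\ge2}R_i(\lam)z^{i-1}$ to be the compositional inverse of
$\prod(z-y_i)/\prod(z-x_i)$. They satisfy $R_i(a\lam)=a^iR_i(\lam)$, so we give
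$R_i$ \emph{weight} $i$. The first three are
\[
R_2=n,\qquad R_3=2\sum_{u\in\lam}c(u),\qquad
R_4=3\sum_{u\in\lam}c(u)^2-\frac{3n^2-n}{2}.
\]
Each $\chihat_\lam(\rho)$ is a polynomial in the $R_i(\lam)$ that depends only on
$\rho$ \cite{Bi2,IO}. These are \emph{Kerov's polynomials}, and we shall need
\begin{equation}\label{eq:kerov}
\chihat(2)=R_3,\qquad \chihat(3)=R_4+R_2,\qquad
\chihat(2,2)=R_3^2-4R_4-2R_2^2-2R_2.
\end{equation}

\section{Skew Tableaux for Rectangular Shapes}\label{sec:rect}

When $\lam$ is a rectangle, the numbers $\xi_i$ can be written down. We first
collect the facts about shift Schur functions that are needed for this case and
for the general one.

\subsection{Shift Schur Functions}

For any $m\ge\ell(\lam),\ell(\mu)$, Okounkov and Olshanski \cite{OO} define
\[
s^*_\mu(\lam)=\frac{\det\bigl((\lam_i+m-i)_{\mu_j+m-j}\bigr)_{1\le i,j\le m}}
{\det\bigl((\lam_i+m-i)_{m-j}\bigr)_{1\le i,j\le m}}.
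\]
This is a polynomial in $\lam_1,\dots,\lam_m$, and it vanishes at $\lam$ unless
$\mu\subseteq\lam$.

\begin{theorem}[Okounkov, Olshanski]\label{thm:OO}
For all $\lam$ and $\mu$,
\[
s^*_\mu(\lam)=\frac1{k!}\sum_{\pi\in\mfS_k}\chi_\mu(\pi)\,\chihat_\lam(\pi).
\]
If $k\le n$, this equals $H_\lam f^{\lam/\mu}/(n-k)!$.
\end{theorem}

By orthogonality, $\chihat_\lam(\pi)$ is a polynomial in $\lam_1,\dots,\lam_m$ on
all partitions with at most $m$ parts, including those of size less than $r$. So
is the right side of Theorem \ref{thm:feray}, on taking every $p_i=1$. Therefore
Theorem \ref{thm:feray} remains valid when $r>n$.

As $\mu$ varies, the $s^*_\mu(\lam)$ are the maximal minors of one matrix,
normalized so that $s^*_\emptyset=1$. They consequently obey Giambelli's formula
(see \cite{OO,ORV}): if $\mu=(a_1,\dots,a_d\,|\,a'_1,\dots,a'_d)$ in Frobenius
notation, then
\begin{equation}\label{eq:giambelli}
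s^*_\mu=\det\bigl(s^*_{(a_i|a'_j)}\bigr)_{1\le i,j\le d}.
\end{equation}

\subsection{The Content Product}

For the rectangle with $p$ rows and $q$ columns, it is shown in
\cite[Section 2.2]{Ra} that
\[
s^*_\mu(p\times q)=\frac1{H_\mu}\prod_{u\in\mu}\bigl(p+c(u)\bigr)\bigl(q-c(u)\bigr).
\]
Together with Theorem \ref{thm:OO}, this gives Theorem \ref{thm:product} for
$\lam=p\times q$, the $\xi_i$ being the numbers $-c(u)/p$ and $c(u)/q$. Their
moduli are less than $M/\min(p,q)=\eps$.

The example also shows that our hypothesis on $\eps$ is sharp up to the constant.
If $p<q$ and $\mu$ is a column of $p+1$ boxes, then $\eps=1+1/p$ and
$f^{\lam/\mu}=0$.

\section{Passing to Arbitrary Shapes}\label{sec:general}

We now introduce a polynomial that replaces the content product, and we estimate
the Taylor coefficients of its logarithm. The shape $\lam$ is fixed. For a
partition $\nu\vdash h$, define
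\begin{equation}\label{eq:defP}
P_\nu(t)=\frac1{n^h}\sum_{\sigma,\tau\in\mfS_h}\frac{\chi_\nu(\sigma\tau)}{f^\nu}\,
\sgn(\tau)\,W_\lam(\sigma,\tau)\,t^{|\sigma|+|\tau|},
\end{equation}
with $P_\emptyset=1$. This polynomial has degree at most $2h$, and $P_\nu(0)=1$.
By Theorems \ref{thm:feray} and \ref{thm:OO} and by \eqref{eq:dilate},
\begin{equation}\label{eq:Pdil}
P_\nu(1/a)=\frac{H_\nu\,s^*_\nu(a\lam)}{(a^2n)^h},\qquad a=1,2,\dots.
\end{equation}

\subsection{The Series $\log P_\nu$}

A \emph{constellation} of size $r$ is a quadruple $(\sigma,\tau,\alpha,\beta)$ of
elements of $\mfS_r$ that generates a transitive group and satisfies
$\sigma\tau=\alpha\beta$. By the Riemann--Hurwitz formula,
\begin{equation}\label{eq:RH}
\kappa(\sigma)+\kappa(\tau)+\kappa(\alpha)+\kappa(\beta)=2r+2-2g
\end{equation}
for an integer $g\ge0$, its \emph{genus}. We call $j=|\sigma|+|\tau|$ its
\emph{order}, and we call it \emph{reduced} if $\sigma$ and $\tau$ have no common
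fixed point. A permutation $\sigma$ moves at most $2|\sigma|$ points, and
$\kappa(\alpha)+\kappa(\beta)\ge2$. So a reduced constellation satisfies
\begin{equation}\label{eq:constraints}
r\le2j,\qquad \kappa(\alpha)+\kappa(\beta)=j+2-2g,\qquad 2g\le j.
\end{equation}
Define
\begin{equation}\label{eq:bjg}
b_{j,g}(\lam,\nu)=\sum_{r=1}^{2j}\frac1{r!\,n^r}
\sum\sgn(\tau\beta)\,W_\lam(\sigma,\tau)\,W_\nu(\alpha,\beta),
\end{equation}
where the inner sum is over the reduced constellations of size $r$, order $j$ and
genus $g$. Put $b_j(\lam,\nu)=\sum_gb_{j,g}(\lam,\nu)$. The numbers $b_j$ of
Theorem \ref{thm:series} are the $b_j(\lam,\mu)$.

\begin{proposition}\label{prop:log}
As formal power series, $\log P_\nu(t)=\sum_{j\ge1}b_j(\lam,\nu)\,t^j$.
\end{proposition}

\begin{proof}
In \eqref{eq:defP}, a common fixed point of $\sigma$ and $\tau$ contributes a
factor $n$ to $W_\lam$ and nothing to $|\sigma|+|\tau|$. The set of the $r$
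remaining points can be chosen in $(h)_r/r!$ ways. Hence
\[
P_\nu(t)=\sum_{r\ge0}\frac1{r!\,n^r}\sum_{\sigma,\tau}
\chihat_\nu(\sigma\tau)\,\sgn(\tau)\,W_\lam(\sigma,\tau)\,t^{|\sigma|+|\tau|},
\]
where $\sigma,\tau\in\mfS_r$ have no common fixed point. The terms with $r>h$
vanish. Now expand $\chihat_\nu(\sigma\tau)$ by Theorem \ref{thm:feray}, for every
$r$. We obtain a sum over quadruples with $\sigma\tau=\alpha\beta$. The weight of
a quadruple is invariant under relabelling and is the product of the weights of
its orbits, so the exponential formula gives the result.
\end{proof}

\subsection{Comparison with a Square}

We estimate \eqref{eq:bjg} by discarding the signs, that is, by evaluating
Stanley's polynomials at $(\boldp,-\boldq)$. The first lemma bounds the weights
and the second bounds the number of terms.

\begin{lemma}\label{lem:weights}
Let $\sigma,\tau\in\mfS_r$, $j=|\sigma|+|\tau|$ and $V=\kappa(\sigma)+\kappa(\tau)$.
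\begin{enumerate}
\item[(i)] We have $W_\lam(\sigma,\tau)\le n^r(N/n)^j$.
\item[(ii)] If $\nu$ and $\nu^\circ$ lie in the $M\times M$ square and differ in
$d$ boxes, then $|W_\nu(\sigma,\tau)-W_{\nu^\circ}(\sigma,\tau)|\le r\,d\,M^{V-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the bipartite graph whose $V$ vertices are the cycles of $\sigma$ and of
$\tau$, with one edge for each of the $r$ points. If it has $v$ components, then
$v\ge V-r=r-j$. Choose one edge in each component. A placement sends each chosen
edge to one of $n$ boxes, and gives each other vertex one of at most $N$ values.
As $n\le N^2$, we get
\[
W_\lam(\sigma,\tau)\le n^vN^{V-2v}=N^V(n/N^2)^v\le N^{2r-j}(n/N^2)^{r-j},
\]
which is (i). For (ii), a placement that is valid for exactly one of the two
shapes sends one of the $r$ edges to one of the $d$ boxes. Each of the other $V-2$
vertices has at most $M$ values.
\end{proof}

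\begin{lemma}\label{lem:count}
There are at most $(r-1)!\,45^{3r}(3r)^{2g}$ constellations of size $r$ and genus
$g$.
\end{lemma}

\begin{proof}
Let $e_g(s)$ be the number of rooted orientable maps of genus $g$ with one vertex
and $s$ edges. Harer and Zagier \cite{HZ} prove that
\[
(s+1)e_g(s)=2(2s-1)e_g(s-1)+(s-1)(2s-1)(2s-3)e_{g-1}(s-2).
\]
Thus $e_g(s)\le4e_g(s-1)+4s^2e_{g-1}(s-2)$ for $s\ge2$. For any $E\ge1$, induction
on $s$ now gives $e_g(s)\le5^sE^{2g}$ when $s\le E$.

Take a rooted orientable map of genus $g$ with $E$ edges, and choose a spanning
tree. Walk around the tree from the root, recording at each of the $2E$ steps
whether we meet a tree edge for the first time, a tree edge for the second time,
or a half-edge outside the tree. This word in three letters, together with the
one-vertex map obtained by contracting the tree, determines the map. Hence there
are at most $9^E5^EE^{2g}$ such maps.

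Finally, a constellation defines a map of the same genus with $3r$ edges
\cite[Chapter 1]{LZ}. Each point becomes a vertex of degree three, joined to
vertices that represent its cycles in $\tau$, $\sigma$ and $\alpha^{-1}$, and the
faces correspond to the cycles of $\beta$. Root the map at the edge from the point
$1$ to its cycle in $\tau$. The rooted map determines the constellation up to a
relabelling of $2,\dots,r$, and the result follows.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $K=10^{11}$. If $\nu$ and $\nu^\circ$ lie in the $M\times M$ square and differ
in $d$ boxes, then
\[
|b_{j,g}(\lam,\nu)-b_{j,g}(\lam,\nu^\circ)|\le d\,(K\eps)^j\,(j/M)^{2g}.
\]
In particular, taking $\nu^\circ=\emptyset$, we have
$|b_{j,g}(\lam,\mu)|\le k\,(K\eps)^j(j/M)^{2g}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:weights}(i) to $(\sigma,\tau)$ and Lemma
\ref{lem:weights}(ii) to $(\alpha,\beta)$. By \eqref{eq:constraints} and Lemma
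\ref{lem:count}, the difference is at most
\[
\sum_{r=1}^{2j}\frac{(r-1)!\,45^{3r}(3r)^{2g}}{r!}\Bigl(\frac Nn\Bigr)^j r\,d\,M^{j-2g}
\le d\,\eps^jM^{-2g}\cdot2\cdot45^{6j}(6j)^{2g}.
\]
It remains to note that $6^{2g}\le6^j$ and $12\cdot45^6<K$.
\end{proof}

These bounds can be summed over $g$ with only an exponential loss when $j\le M$.
For larger $j$ they grow too quickly to show that $\log P_\mu$ converges. We
overcome this in the next section.

\section{Applying Stanley's Polynomials to Skew Tableaux}\label{sec:apply}

We first locate the zeros of $P_\mu$. We then compute the first two terms of its
logarithm and prove the conjecture, and we end with the expansion by genus.

\subsection{The Zeros of $P_\mu$}

\begin{theorem}\label{thm:zeros}
$P_\mu(t)\ne0$ for all complex $t$ with $C\eps|t|\le1$.
\end{theorem}

\begin{proof}
For $\nu$ in the $M\times M$ square, put
\[
D_\nu(t)=\frac{M^{|\nu|}}{H_\nu}P_\nu(t),\qquad
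\Lambda(\nu)=\{\nu_i+M-i:1\le i\le M\}.
\]
The map $\nu\mapsto\Lambda(\nu)$ is a bijection onto the $M$-element subsets of
$\{0,\dots,2M-1\}$. Let $t_0=1/(6K\eps)$. We shall write $D_\mu$ as a determinant
and construct an approximate inverse of the matrix.

\emph{Step 1: the matrix.} By \eqref{eq:Pdil}, we have
$D_\nu(1/a)=(M/(a^2n))^{|\nu|}s^*_\nu(a\lam)$. Formula \eqref{eq:giambelli} is
preserved when each $s^*_\nu$ is multiplied by $x^{|\nu|}$. So the $D_\nu(t)$
satisfy it for infinitely many $t$, and hence for all $t$.

Let $Y(t)$ be the matrix with rows $0,\dots,M-1$ and columns $0,\dots,2M-1$ whose
first $M$ columns form the identity, and whose entry in row $M-1-j$ and column
$M+i$ is $D_{(i|j)}(t)$. If $\nu=(a_1,\dots,a_d\,|\,a'_1,\dots,a'_d)$, then
$\Lambda(\nu)$ is obtained from $\{0,\dots,M-1\}$ by removing the numbers
$M-1-a'_i$ and adding the numbers $M+a_i$. By Giambelli's formula, the minor of
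$Y$ with columns $\Lambda(\nu)$ is therefore $\pm D_\nu$.

Let $B(t)$ be the submatrix with columns $\Lambda(\mu)$, so that
$\det B=\pm D_\mu$. The hook $(i|j)$ has size $h<2M$ and hook product
$h\,i!\,j!$, so $M^h/H_{(i|j)}\le Me^{2M}$. Use $|\chi_\nu|\le f^\nu$ and Lemma
\ref{lem:weights}(i) in \eqref{eq:defP}. For $|t|\le t_0$ this gives
\[
|P_{(i|j)}(t)|\le\Bigl(\sum_{\sigma\in\mfS_h}(N|t|/n)^{|\sigma|}\Bigr)^2
=\prod_{s=1}^{h-1}\Bigl(1+\frac{sN|t|}{n}\Bigr)^2\le3^{4M}.
\]
Thus every entry of $B(t)$ has modulus at most $M(81e^2)^M$ when $|t|\le t_0$.

\emph{Step 2: the formal inverse.} Since $D_\mu(0)\ne0$, the matrix $B$ has an
inverse over the ring of formal power series. The columns of the identity are
columns of $Y$. So, by Cramer's rule, each entry of $B^{-1}$ is $0$, $1$ or
$\pm D_\nu/D_\mu$, where $\Lambda(\nu)$ arises from $\Lambda=\Lambda(\mu)$ by
replacing an element $l$ with some $m\notin\Lambda$.

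Consider such a ratio at $t=0$. We have
$H_\mu=\prod_{x\in\Lambda}x!\big/\prod_{x<y}(y-x)$, the second product being over
pairs in $\Lambda$, and likewise for $\nu$. Therefore
\[
\frac{D_\nu(0)}{D_\mu(0)}=\frac{M^m}{m!}\cdot\frac{l!}{M^l}
\prod_{x\in\Lambda\setminus\{l\}}\frac{|m-x|}{|l-x|}.
\]
The first factor is at most $e^M$ and the second is at most $2^M$. In the product,
the numerator is at most $(2M)^{M-1}$. If $i$ elements of $\Lambda$ are smaller
than $l$, the denominator is at least $i!\,(M-1-i)!\ge(M-1)!/2^{M-1}$. So the
product is at most $(4e)^M$, and the ratio is at most $(8e^2)^M<60^M$.

The shapes $\nu$ and $\mu$ differ by a border strip of $|l-m|<2M$ boxes. Write
$\log(P_\nu/P_\mu)=\sum_j\delta_jt^j$. At most $2^j$ values of $g$ satisfy
$2g\le j$, so Propositions \ref{prop:log} and \ref{prop:bound} give
\[
|\delta_j|\le2M(2K\eps)^j\quad(1\le j\le M),\qquad\text{whence}\qquad
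\sum_{j=1}^M|\delta_j|\,t_0^j\le M.
\]
Up to degree $M$, the coefficients of $P_\nu/P_\mu$ are bounded in modulus by
those of $\exp(\sum_{j\le M}|\delta_j|t^j)$. Let $Q(t)$ be obtained from
$B(t)^{-1}$ by deleting all terms of degree greater than $M$. We conclude that
every entry of $Q(t)$ has modulus at most $(60e)^M$ when $|t|\le t_0$.

\emph{Step 3: inversion.} The polynomial matrix $I-BQ$ is divisible by $t^{M+1}$.
Use the maximum row sum norm, and put $T=3\cdot10^5$. Since $M^3\le3^M$, on the
circle $|t|=t_0$ we have
\[
\|I-BQ\|\le1+M^3(4860\,e^3)^M\le T^M.
\]
The maximum principle, applied to $t^{-M-1}(I-BQ)$, shows that
\[
\|I-B(t)Q(t)\|\le T^M(|t|/t_0)^{M+1}<1\qquad\text{for } |t|\le t_0/T.
\]
For these $t$ the matrix $BQ$ is invertible, so $\det B(t)\neq0$ and
$P_\mu(t)\ne0$. Finally, $6KT<C$, so $t_0/T>1/(C\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Factor $P_\mu(t)=\prod_{i=1}^{2k}(1-\xi_it)$, allowing some $\xi_i$ to be zero.
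Theorem \ref{thm:zeros} gives $|\xi_i|\le C\eps$. The formula follows from
\eqref{eq:Pdil} and Theorem \ref{thm:OO}.
\end{proof}

\subsection{Terms of Order $1$ and $2$, and the Conjecture}

\begin{proof}[Proof of Theorem \ref{thm:series}]
Here $k\le\eps^2n\le n/2$. By Proposition \ref{prop:log}, we have
$b_j=-\frac1j\sum_i\xi_i^j$. This gives the bound on $b_j$ and shows that
$P_\mu(1)=\exp(\sum_jb_j)$. Theorem \ref{thm:product} with $a=1$ gives the formula
for $f^{\lam/\mu}$. This number is therefore nonzero, so $\mu\subseteq\lam$.

To compute $b_j$, group the permutations in Theorem \ref{thm:OO} by the type
$\rho\vdash s$ of their nontrivial cycles. There are $(k)_s/z_\rho$ of each type,
where $z_\rho$ is the order of the centralizer in $\mfS_s$. With $t=1/a$, equation
\eqref{eq:Pdil} becomes
\begin{equation}\label{eq:Prho}
P_\mu(t)=\sum_\rho\frac{\chihat_\mu(\rho)}{z_\rho}\cdot
\frac{t^{2s}\,\chihat_{a\lam}(\rho)}{n^s}\cdot
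\prod_{i=s}^{k-1}\Bigl(1-\frac{it^2}{n}\Bigr),
\end{equation}
the sum being over partitions with no part equal to $1$. By Theorem
\ref{thm:feray}, the expression $t^{2s}\chihat_{a\lam}(\rho)$ is a polynomial in
$t$. It is divisible by $t^{s-\ell(\rho)}$, because
$|\sigma|+|\tau|\ge|\sigma\tau|$. Its coefficients are the homogeneous parts of
Kerov's polynomial for $\rho$, evaluated at $\lam$. The coefficients of the last
product in \eqref{eq:Prho} are polynomials in $1/n$ and $k=R_2(\mu)$, and
$\chihat_\mu(\rho)=0$ for $s>k$. Only finitely many $\rho$ contribute to a given
power of $t$, so $b_j$ has the form stated.

Up to $t^2$, only $\rho=\emptyset$, $(2)$, $(3)$ and $(2,2)$ contribute. Using
\eqref{eq:kerov}, we find
\begin{align*}
b_1&=\frac{R_3(\lam)R_3(\mu)}{2n^2},\\
b_2&=-\frac{k(k-1)}{2n}+\frac{R_4(\lam)\bigl(R_4(\mu)+k\bigr)}{3n^3}
-\frac{R_3(\lam)^2\bigl(2R_4(\mu)+k^2+k\bigr)}{4n^4}.
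\end{align*}
The remaining terms sum to $O(k\eps^3)$. Lastly,
\begin{equation}\label{eq:AP}
A_{\lam/\mu}=\frac{n^k}{(n)_k}\,P_\mu(1),\qquad
\log\frac{n^k}{(n)_k}=\frac{k(k-1)}{2n}+O\Bigl(\frac{k^3}{n^2}\Bigr),
\end{equation}
and $k^3/n^2\le k\eps^4$. This proves \eqref{eq:twoterms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DF}]
If $C\eps\le1/2$, then Theorem \ref{thm:series} and \eqref{eq:AP} give
\[
|\log A_{\lam/\mu}|=O(k\eps)=O(L^2k^{3/2}n^{-1/2}).
\]
Otherwise $k/n\ge\theta$, where $\theta=1/(4C^2L^4)$. In this case we use the
inequalities
\[
f^\mu f^{\lam/\mu}\le f^\lam\le\binom nk f^\mu f^{\lam/\mu}.
\]
The first counts the tableaux of shape $\lam$ in which $1,\dots,k$ fill $\mu$. The
second holds because a tableau of shape $\lam$ is determined by its set of entries
in $\mu$ and by the standardizations of its two pieces. Now $(f^\mu)^2\le k!$, and
every hook length of $\mu$ is at most $2L\sqrt k$. Hence
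\[
\Bigl(\frac\theta e\Bigr)^k\le\binom nk^{-1}\le A_{\lam/\mu}\le
\frac{H_\mu^2}{k!}\le(4eL^2)^k.
\]
Since $k\le\theta^{-1/2}k^{3/2}n^{-1/2}$, the proof is complete.
\end{proof}

Both bounds in the conjecture have the right order. Indeed, let $k=o(n)$, and let
$\lam$ and $\mu$ be rectangles whose sides are in the ratio $1:2$ or $2:1$. The
first term of \eqref{eq:twoterms} then dominates, has order $k^{3/2}n^{-1/2}$, and
can have either sign.

Formula \eqref{eq:twoterms} also shows when the small entries of a random tableau
begin to detect its shape. Let $\Phi$ be the standard normal distribution
function.

\begin{cor}\label{cor:tv}
Let $\lam\vdash n$ run through a sequence of $L$-balanced shapes with
$R_3(\lam)n^{-3/2}\to\gamma$, and let $kn^{-1/2}\to x\in(0,\infty)$. Consider the
shape filled by $1,\dots,k$ in a uniformly random standard tableau of shape
$\lam$. The total variation distance between its law and the Plancherel measure
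tends to $2\Phi(|\gamma|x/\sqrt8)-1$.
\end{cor}

\begin{proof}
The law has density $A_{\lam/\mu}$ with respect to the Plancherel measure
$(f^\mu)^2/k!$. So the distance is the Plancherel expectation of
$\max(1-A_{\lam/\mu},0)$. A Plancherel random $\mu$ is $3$-balanced with
probability tending to $1$, since a row or column of length at least $m$ has
probability at most $2\binom km/m!$. By Kerov's central limit theorem \cite{IO},
the variable $R_3(\mu)/(\sqrt2\,k)$ tends in law to a standard normal variable
$Z$, and $R_4(\mu)/k^2$ tends to $0$. Also $R_4(\lam)=O_L(n^2)$. By
\eqref{eq:twoterms}, $\log A_{\lam/\mu}$ tends in law to $yZ-y^2/2$, where
$y=|\gamma|x/\sqrt2$. The expectation of $\max(1-e^{yZ-y^2/2},0)$ is
$2\Phi(y/2)-1$.
\end{proof}

\subsection{Terms of Genus $g$}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Put $x=C\eps\le1/2$, and note that $2K\eps\le x$. Proposition \ref{prop:bound}
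shows that each $F_g$ converges absolutely. By \eqref{eq:dilate} and
\eqref{eq:RH}, dilating both shapes by $a$ multiplies each term of \eqref{eq:bjg}
by $a^{2r+2-2g}a^{-2r}=a^{2-2g}$.

In view of Theorem \ref{thm:series}, it remains to bound $\sum_j\Delta_j$, where
$\Delta_j=b_j-\sum_{g<G}b_{j,g}$. For $j\le M$ we apply Proposition
\ref{prop:bound} to the terms with $g\ge G$, of which there are at most $2^j$.
This gives
\[
|\Delta_j|\le k\,x^j(j/M)^{2G}.
\]
For $j>M$ we apply Theorem \ref{thm:series} to $b_j$ and Proposition
\ref{prop:bound} to the terms with $g<G$. This gives
\[
|\Delta_j|\le2k\,x^j+Gk\,x^j(j/M)^{2G}\le(G+2)\,k\,x^j(j/M)^{2G}.
\]
Since $M^2\ge k$, we conclude that
\[
\sum_{j\ge1}|\Delta_j|\le(G+2)\,k\,M^{-2G}\sum_{j\ge1}j^{2G}x^j
=O_G\bigl(\eps k^{1-G}\bigr).\qedhere
\]
\end{proof}

The $F_g$ can be computed without listing constellations. By
\eqref{eq:constraints}, dilating $\mu$ alone multiplies $b_{j,g}$ by
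$a^{j+2-2g}$. So $b_{j,g}$ is the part of $b_j$ of weight $j+2-2g$ in the free
cumulants of $\mu$, and it is obtained from Kerov's polynomials through
\eqref{eq:Prho}. For example,
\begin{align*}
F_0&=\frac{R_3(\lam)R_3(\mu)}{2n^2}-\frac{k^2}{2n}+\frac{R_4(\lam)R_4(\mu)}{3n^3}
-\frac{R_3(\lam)^2\bigl(2R_4(\mu)+k^2\bigr)}{4n^4}+O(k\eps^3),\\
F_1&=k\Bigl(\frac1{2n}+\frac{R_4(\lam)}{3n^3}-\frac{R_3(\lam)^2}{4n^4}\Bigr)+O(\eps^3).
\end{align*}

\begin{thebibliography}{99}

\bibitem{Ba} A. Barvinok, \emph{Combinatorics and Complexity of Partition
Functions}, Springer, 2016.

\bibitem{Bi1} P. Biane, Representations of symmetric groups and free probability,
\emph{Adv. Math.} 138 (1998), 126--181.

\bibitem{Bi2} P. Biane, Characters of symmetric groups and free cumulants,
\emph{Lecture Notes in Math.} 1815, Springer, 2003, 185--200.

\bibitem{CGS} S. Corteel, A. Goupil and G. Schaeffer, Content evaluation and class
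symmetric functions, \emph{Adv. Math.} 188 (2004), 315--336.

\bibitem{DF} J. Dousse and V. F\'eray, Asymptotics for skew standard Young
tableaux via bounds for characters, \emph{Proc. Amer. Math. Soc.} 147 (2019).

\bibitem{Fe} V. F\'eray, Stanley's formula for characters of the symmetric group,
\emph{Ann. Comb.} 13 (2010), 453--461.

\bibitem{FS} V. F\'eray and P. \'Sniady, Asymptotics of characters of symmetric
groups related to Stanley character formula, \emph{Ann. of Math.} 173 (2011),
887--906.

\bibitem{Gor} A. Gordenko, Limit shapes of large skew Young tableaux and a
modification of the TASEP process, preprint, 2020.

\bibitem{HZ} J. Harer and D. Zagier, The Euler characteristic of the moduli space
of curves, \emph{Invent. Math.} 85 (1986), 457--485.

\bibitem{IO} V. Ivanov and G. Olshanski, Kerov's central limit theorem for the
Plancherel measure on Young diagrams, in \emph{Symmetric Functions 2001}, Kluwer,
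2002, 93--151.

\bibitem{LZ} S. Lando and A. Zvonkin, \emph{Graphs on Surfaces and Their
Applications}, Springer, 2004.

\bibitem{MPP} A. Morales, I. Pak and G. Panova, Asymptotics of the number of
standard Young tableaux of skew shape, \emph{European J. Combin.} 70 (2018),
26--49.

\bibitem{MPT} A. Morales, I. Pak and M. Tassy, Asymptotics for the number of
standard tableaux of skew shape and for weighted lozenge tilings, \emph{Combin.
Probab. Comput.} 31 (2022).

\bibitem{No} J. Novak, On the complex asymptotics of the HCIZ and BGW integrals,
preprint, 2020.

\bibitem{OO} A. Okounkov and G. Olshanski, Shifted Schur functions,
\emph{St. Petersburg Math. J.} 9 (1998), 239--300.

\bibitem{ORV} G. Olshanski, A. Regev and A. Vershik, Frobenius--Schur functions,
in \emph{Studies in Memory of Issai Schur}, Birkh\"auser, 2003.

\bibitem{PPY} I. Pak, G. Panova and D. Yeliussizov, On the largest Kronecker and
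Littlewood--Richardson coefficients, \emph{J. Combin. Theory Ser. A} 165 (2019),
44--77.

\bibitem{Ra} A. Rattan, Positivity results for Stanley's character polynomials,
arXiv:math/0601186.

\bibitem{RS} A. Rattan and P. \'Sniady, Upper bound on the characters of the
symmetric groups for balanced Young diagrams and a generalized Frobenius formula,
\emph{Adv. Math.} 218 (2008), 673--695.

\bibitem{Sl} Z. Slonim, Kronecker coefficients of large degree and
Littlewood--Richardson inequalities, arXiv:2611.11593.

\bibitem{St1} R. P. Stanley, On the enumeration of skew Young tableaux,
\emph{Adv. in Appl. Math.} 30 (2003), 283--294.

\bibitem{St2} R. P. Stanley, Irreducible symmetric group characters of rectangular
shape, \emph{S\'em. Lothar. Combin.} 50 (2003/04), B50d.

\bibitem{St3} R. P. Stanley, A conjectured combinatorial interpretation of the
normalized irreducible character values of the symmetric group, preprint, 2006.

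\bibitem{Sun} W. Sun, Dimer model, bead model and standard Young tableaux: finite
cases and limit shapes, preprint, 2018.

\bibitem{Tey} L. Teyssier, Bounds on skew dimensions and characters of symmetric
groups via thick hook decompositions, arXiv:2508.06770.

\end{thebibliography}
\end{document}
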